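# A short proof of the semicircle law for iterated Kolmogorov loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habermann proved that Brownian motion conditioned to have $N$ vanishing iterated time integrals, when multiplied by $\sqrt N$, converges in finite-dimensional distributions to independent Gaussian variables whose variances follow a semicircle. We prove the underlying limit theorem for Legendre polynomials in about one page. The covariance satisfies an exact first-order differential equation. On the diagonal, this equation gives the variance in closed form. Off the diagonal, it reduces decorrelation to Bessel's inequality. The only asymptotic result we quote is Wallis's formula.

## 1. Introduction

Let $P_n$ be the Legendre polynomials and put $I_n(x)=\int_{-1}^xP_n(u)\,du$. For $N\ge1$ and $x,y\in[-1,1]$, set

$$
R_N(x,y)=N\Big(\min(1+x,1+y)-\sum_{n=0}^{N-1}\big(n+\tfrac12\big)I_n(x)I_n(y)\Big).
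$$

**Theorem A** (Habermann [5, Theorem 1.5]). *For all $x,y\in[-1,1]$,*

$$
\lim_{N\to\infty}R_N(x,y)=
\begin{cases}\frac1\pi\sqrt{1-x^2}&\text{if }x=y,\\ 0&\text{if }x\ne y.\end{cases}
$$

Let $B$ be a standard Brownian motion on $[0,1]$. The *iterated Kolmogorov loop* $L^N$ is $B$ conditioned so that $B$ and its first $N-1$ iterated time integrals vanish at time $1$.

**Theorem B** (Habermann [5, Theorem 1.6]). *The processes $(\sqrt N\,L^N_t)_{t\in[0,1]}$ converge in finite-dimensional distributions to independent centred Gaussian variables $(F_t)_{t\in[0,1]}$ with $\mathbb E F_t^2=\frac1\pi\sqrt{t(1-t)}$.*

Theorem B follows quickly from Theorem A, which contains the difficulty.

### Previous proofs

The proof in [5] computes the limits of all moments of $R_N(x,x)$, using recursive partial fraction decompositions and a Catalan triangle. It then obtains pointwise limits from the Arzelà–Ascoli theorem. Off the diagonal it uses a Christoffel–Darboux type formula. Both parts use Parseval's identity and Darboux's asymptotic formula for Jacobi polynomials [8, Theorem 8.21.8].

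Foster and Habermann [3] proved a trigonometric analogue. Habermann [6] then streamlined the moment analysis and extended the theorem to regular Sturm–Liouville problems and to the classical orthogonal polynomials. Her theorem for Jacobi polynomials implies Theorem A, and this is the simplest proof I know of in the literature. It still uses quoted large-degree asymptotics, an auxiliary limit theorem on the diagonal, and a separate Christoffel–Darboux argument off the diagonal.

These tools can also be arranged so as to avoid moments: expand $R_N$ as an infinite series by Parseval's identity, insert Darboux's formula for $P_n^{(-1,-1)}$, and estimate the oscillatory sums and the remainder. That route leaves the main analytic work inside Darboux's formula.

### What is new

The new ingredient is identity (3) below. It is proved by a three-line telescoping calculation, and it handles both cases of Theorem A. In particular, it gives the closed form

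$$
R_N(y,y)=\tfrac N2\big(P_N(y)^2-2yP_N(y)P_{N-1}(y)+P_{N-1}(y)^2\big).
$$

We find the limit of this expression by multiplying two binomial series and applying the triangle inequality.

The resulting proof needs no moments, compactness argument, completeness of the Legendre system, cancellation in oscillatory sums, or quoted asymptotics of orthogonal polynomials. The endpoints $\pm1$ need no separate treatment. It does not address the other eigenfunction systems of [6].

Sections 2 and 3 contain the complete proofs of Theorems A and B. They also show that convergence on the diagonal is uniform on the closed interval $[-1,1]$. Section 4, which is not needed for those proofs, uses the same identity to sharpen the decorrelation estimates of [5].

## 2. Proof of Theorem A

We use the following textbook facts (see [7, Chapter 4]). The functions $\sqrt{n+1/2}\,P_n$ are orthonormal in $L^2[-1,1]$, and

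$$
\sum_{n\ge0}P_n(x)z^n=(1-2xz+z^2)^{-1/2}.\tag{1}
$$

For $n\ge1$ we have $(n+1)P_{n+1}+nP_{n-1}=(2n+1)xP_n$ and $P_{n+1}-P_{n-1}=(2n+1)I_n$. Solving these two equations for $P_{n\pm1}$ gives

$$
P_{n+1}=xP_n+nI_n,\qquad P_{n-1}=xP_n-(n+1)I_n.\tag{2}
$$

Finally, the coefficients $a_n=4^{-n}\binom{2n}n$ of $(1-z)^{-1/2}$ decrease, and $na_n^2\to1/\pi$ by Wallis's formula.

Fix $y=\cos\theta$ with $\theta\in[0,\pi]$, and put $w=e^{i\theta}$. For $N\ge1$ define two polynomials in $x$:

$$
k_N(x)=1+x-\sum_{n=0}^{N-1}\big(n+\tfrac12\big)I_n(x)I_n(y),
\qquad U_N(x)=P_N(x)-wP_{N-1}(x).
$$

Since $R_N$ is symmetric, it suffices to consider $x\le y$, and then $R_N(x,y)=Nk_N(x)$.

**Lemma 1.** *For all $N\ge1$ and all real $x$,*

$$
k_N(x)+(y-x)\,k_N'(x)=\tfrac12\operatorname{Re}\big(U_N(x)\overline{U_N(y)}\big).\tag{3}
$$

*Proof.* Write $p_n=P_n(x)$, $q_n=P_n(y)$ and

$$
T_n=\operatorname{Re}\big(U_n(x)\overline{U_n(y)}\big)
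=p_nq_n+p_{n-1}q_{n-1}-y(p_nq_{n-1}+p_{n-1}q_n).
$$

We have $T_1=1-y^2$ and $k_1(x)=\frac12(1+x)(1-y)$, so (3) holds for $N=1$. For $n\ge1$, applying (2) first at $y$ and then at $x$ gives

$$
\begin{aligned}
T_{n+1}-T_n&=p_{n+1}(q_{n+1}-yq_n)+p_{n-1}(yq_n-q_{n-1})-yp_n(q_{n+1}-q_{n-1})\\
&=\big[np_{n+1}+(n+1)p_{n-1}-(2n+1)yp_n\big]I_n(y)\\
&=-(2n+1)\big[I_n(x)+(y-x)P_n(x)\big]I_n(y).
\end{aligned}
$$

Since $I_n'=P_n$, this is twice the change in the left side of (3) from $N=n$ to $N=n+1$. The lemma follows by induction. ∎

**Lemma 2.** *With the principal square root, for all $N\ge1$ and $y\in[-1,1]$,*

$$
\big|w^NU_N(y)-a_N\sqrt{1-w^2}\big|\le2a_N^2.
$$

*Proof.* Put $U_0=1$. Since $1-2ywz+w^2z^2=(1-z)(1-w^2z)$, formula (1) gives

$$
\sum_{n\ge0}w^nU_n(y)z^n=(1-w^2z)\sum_{n\ge0}P_n(y)(wz)^n
=\frac{\sqrt{1-w^2z}}{\sqrt{1-z}}.
$$

Also $\sqrt{1-z}=(1-z)\sum_{n\ge0} a_nz^n=1-\sum_{j\ge1}b_jz^j$, where $b_j=a_{j-1}-a_j>0$. We have $\sum_{j>N}b_j=a_N$, so this expansion converges absolutely and holds for all $|z|\le1$. Comparing coefficients of $z^N$ gives

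$$
w^NU_N(y)=a_N-\sum_{j=1}^Nb_ja_{N-j}w^{2j},\tag{4}
$$

and hence

$$
w^NU_N(y)-a_N\sqrt{1-w^2}
=\sum_{j>N}a_Nb_jw^{2j}-\sum_{j=1}^N(a_{N-j}-a_N)b_jw^{2j}.
$$

Both sums have nonnegative coefficients, so each is bounded in modulus by its value at $w=1$. There the first sum equals $a_N^2$. So does the second, because the left side vanishes when $y=w=1$, as $P_n(1)=1$. ∎

**The diagonal.** Setting $x=y$ in (3) gives

$$
R_N(y,y)=\tfrac N2|U_N(y)|^2.\tag{5}
$$

By Lemma 2 and Wallis's formula, this converges uniformly in $y\in[-1,1]$ to

$$
\frac{|1-w^2|}{2\pi}=\frac{\sin\theta}\pi=\frac{\sqrt{1-y^2}}\pi .
$$

**Off the diagonal.** Let $x<y$. The left side of (3), divided by $(y-x)^2$, is the derivative of $k_N(x)/(y-x)$. Since $k_N(-1)=0$, integration gives

$$
R_N(x,y)=\frac{y-x}2\operatorname{Re}\left(\sqrt N\,\overline{U_N(y)}\cdot
\sqrt N\int_{-1}^x\frac{P_N(u)-wP_{N-1}(u)}{(y-u)^2}\,du\right).\tag{6}
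$$

The first factor, $\sqrt N\,\overline{U_N(y)}$, is bounded in $N$ by the diagonal case. Let $h(u)=(y-u)^{-2}$ on $[-1,x]$ and $h(u)=0$ elsewhere. Then $h\in L^2[-1,1]$, so Bessel's inequality gives $\sqrt{n+1/2}\int_{-1}^1hP_n\to0$. Thus the second factor tends to zero, and $R_N(x,y)\to0$. This proves Theorem A. ∎

## 3. Proof of Theorem B

This step is standard Gaussian conditioning. The resulting polynomial expansion is due to Habermann [5] and, independently, to Foster, Lyons and Oberhauser [4].

Write $W(f)=\int_0^1f\,dB$. The functions $e_n(r)=\sqrt{2n+1}\,P_n(2r-1)$, $0\le n<N$, form an orthonormal basis of the polynomials of degree less than $N$ in $L^2[0,1]$. Let $\Pi_N$ be the orthogonal projection onto this space.

By integration by parts, the variables on which we condition are $W\big((1-r)^l/l!\big)$ for $0\le l<N$. Equivalently, we condition on $W(e_0)=\dots=W(e_{N-1})=0$. In the decomposition

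$$
B_t=W\big((\mathrm{Id}-\Pi_N)\mathbf 1_{[0,t]}\big)+\sum_{n<N}W(e_n)\int_0^te_n,
$$

the first process is uncorrelated with these $N$ variables. It is therefore independent of them, by joint Gaussianity. The second process vanishes when they do. Hence the first process has the law of $L^N$. It is centred Gaussian, and

$$
N\,\mathbb E[L^N_sL^N_t]
=N\Big(\min(s,t)-\sum_{n<N}\int_0^se_n\int_0^te_n\Big)
=\tfrac12R_N(2s-1,2t-1).
$$

By Theorem A, this tends to $\frac1\pi\sqrt{t(1-t)}$ if $s=t$, and to $0$ otherwise. Centred Gaussian vectors converge in law when their covariance matrices converge, so Theorem B follows. ∎

The weak convergence $L^N\to0$ in $C[0,1]$, which is [5, Theorem 1.4], also follows. The variances tend to zero. Since $\mathrm{Id}-\Pi_N$ is a contraction, we have $\mathbb E(L^N_t-L^N_s)^4\le3|t-s|^2$, and Kolmogorov's criterion gives tightness.

## 4. Complement: the exact scale of decorrelation

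It is shown in [5, Section 5] that $N^\alpha R_N(x,y)\to0$ for fixed $x\ne y$ and $\alpha<1$. It is also shown there that interior points at distance of order $N^{-\beta}$ decorrelate when $0<\beta<1$. The following uniform bound contains both statements.

**Proposition 3.** *For $N\ge2$ and distinct $x,y\in[-1,1]$,*

$$
|R_N(x,y)|\le\frac4{N|x-y|}.
$$

*Proof.* Assume $x<y$. At $w=1$, formula (4) gives $\sum_{j=1}^Nb_ja_{N-j}=a_N$. Hence $|U_N(y)|\le2a_N$ for every $y$. By (2),

$$
(N+1)I_N(y)=\operatorname{Re}\big(\bar wU_N(y)\big),\qquad
(N-1)I_{N-1}(y)=\operatorname{Re}U_N(y).
$$

As $y$ is arbitrary, these identities bound $I_N$ and $I_{N-1}$ on all of $[-1,1]$. Thus the primitive $I_N-wI_{N-1}$ of $U_N$, which vanishes at $-1$, has modulus at most

$$
\frac{2a_N}{N+1}+\frac{2a_N}{N-1}\le\frac{16a_N}{3N}=:M.
$$

The function $(y-u)^{-2}$ is positive and increasing on $[-1,x]$. Integration by parts therefore bounds the modulus of the integral in (6) by $2M/(y-x)^2$, which gives

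$$
|R_N(x,y)|\le\frac{32a_N^2}{3(y-x)}.
$$

The sequence $Na_N^2$ increases, since consecutive terms have ratio $(2N+1)^2/(4N(N+1))$. Hence $a_N^2\le1/(\pi N)$, and the claim follows from $32/(3\pi)<4$. ∎

At distance of order $1/N$, the correlation survives.

**Proposition 4.** *Let $y\in(-1,1)$, $\sigma=\sqrt{1-y^2}$ and $t>0$. Then*

$$
\lim_{N\to\infty}R_N\Big(y-\frac tN,\,y\Big)
=\frac\sigma\pi\int_1^\infty\frac{\cos(\lambda t/\sigma)}{\lambda^2}\,d\lambda .
$$

*Proof.* Put $\rho_N(s)=Nk_N(y-s/N)$ and $g_N(s)=\frac N2\operatorname{Re}\big(U_N(y-s/N)\overline{U_N(y)}\big)$. Lemma 1 says that $\rho_N-s\rho_N'=g_N$. Hence, for fixed $A>t$,

$$
\frac{\rho_N(t)}t=\frac{\rho_N(A)}A+\int_t^A\frac{g_N(s)}{s^2}\,ds.\tag{7}
$$

For large $N$ and $s\in[t,A]$, write $x=y-s/N=\cos\varphi$ with $\varphi\in(0,\pi)$, and put $v=e^{i\varphi}$. The following estimates are uniform in $s$. We have $N(\varphi-\theta)\to s/\sigma$, so $v-w=O(1/N)$. The standard bound $|P_{N-1}|\le1$ and Lemma 2, applied at the point $x$, give

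$$
U_N(x)=P_N(x)-vP_{N-1}(x)+O(1/N)=a_Nv^{-N}\sqrt{1-v^2}+O(1/N).
$$

Together with Lemma 2 at $y$, this yields $g_N(s)\to\frac\sigma\pi\cos(s/\sigma)$. Moreover, $|\rho_N(A)|\le4/A$ for large $N$, by Proposition 3. In (7), let $N\to\infty$ and then $A\to\infty$, and substitute $s=\lambda t$. ∎

The limit tends to $\sigma/\pi>0$ as $t\downarrow0$. Thus the range $\beta<1$ in [5] cannot be extended to $\beta=1$.

## 5. Remarks and attributions

**Why a semicircle appears.** The Christoffel–Darboux formula gives

$$
\sum_{n<N}\big(n+\tfrac12\big)P_n^2=\tfrac N2\big(P_N'P_{N-1}-P_{N-1}'P_N\big).
$$

Insert the standard relations $(1-y^2)P_N'=N(P_{N-1}-yP_N)$ and $(1-y^2)P_{N-1}'=N(yP_{N-1}-P_N)$, and compare with (5). The result is

$$
R_N(y,y)=(1-y^2)\cdot\frac1N\sum_{n<N}\big(n+\tfrac12\big)P_n(y)^2 .
$$

The average on the right is the normalised reciprocal Christoffel function, whose classical limit is the arcsine density $1/(\pi\sqrt{1-y^2})$. So the semicircle is $1-y^2$ times the arcsine law, and this factorisation already holds for each $N$. A closed form for that average, and a representation of it as a squared modulus, appear in Bos, Narayan, Levenberg and Piazzon [1].

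**Sources of the ideas.** The telescoping in Lemma 1 is in the spirit of the Christoffel–Darboux formula. The formula of that type in [5] is different: it gives no information at $x=y$, and it leaves a remainder sum. The factorisation of the generating function in Lemma 2 is classical and is also the starting point of Darboux's method [8, Chapter VIII]. The triangle inequality suffices here because the combination $P_N-wP_{N-1}$, which Lemma 1 singles out, turns one factor into the absolutely convergent series for $\sqrt{1-w^2z}$. The numbers $a_n$ and $b_n$ are the probabilities of a return and of a first return of simple random walk at time $2n$, and (4) at $w=1$ is their renewal equation [2, Chapter III].
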